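\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The $O(G)$ conjecture and simple Perron roots]{The $O(G)$ conjecture holds when one cycle has a simple Perron root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite strongly connected directed graph. The $O(G)$ conjecture of Ashley, Marcus and Tuncel, which generalizes the road colouring theorem, asserts that $G$ has a unique minimal synchronizing factor. We prove it, along with MacDonald's bunchy factor conjecture, whenever the minimal right-resolving factor of $G$ has one simple cycle whose transfer matrix has a simple Perron root. Nothing is assumed about the rest of the graph. The proof combines Trahtman's tallest tree argument with a new count of non-synchronizing colourings based on Perron--Frobenius theory. The unrestricted conjectures remain open.
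\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Let $G$ be a finite, strongly connected directed graph, possibly with loops and parallel edges. A {\em right-resolver} $\Phi: G \to H$ is a surjective graph homomorphism which, for every state $x$, maps the edges leaving $x$ bijectively onto the edges leaving $\Phi(x)$. It is {\em synchronizing} if $H$ has a path all of whose lifts to $G$ end at the same state; then $H$ is a {\em synchronizing factor} of $G$. If $H$ has a single state, $\Phi$ is a road colouring of $G$. In this paper we prove the $O(G)$ conjecture of Ashley, Marcus and Tuncel \cite[Question 4.6]{AMT} under a spectral condition on a single cycle. We begin with the statement of the conjecture, in the language of \cite{Mac}.

Among the images of $G$ under right-resolvers there is a smallest one, denoted $M(G)$. The graph $G$ is {\em bunchy} if no state has two distinct successors lying over the same state of $M(G)$. The following statements are expected to hold for every $G$.
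\begin{enumerate}
\item ({\em $O(G)$ conjecture.}) Up to isomorphism, $G$ has exactly one synchronizing factor $O(G)$ which itself has no smaller synchronizing factor.
\item ({\em Bunchy factor conjecture.}) Some synchronizing factor of $G$ is bunchy.
\end{enumerate}

Statement (1) arose in the classification of one-sided Markov chains \cite{AMT}, and (2) was proposed by MacDonald \cite{Mac}. The case where $M(G)$ has one state is the road colouring problem of Adler, Goodwyn and Weiss \cite{AGW}. It was solved by Trahtman \cite{Tr}, and for periodic graphs by B\'eal and Perrin \cite{BP} and by Budzban and Feinsilver \cite{BF}. MacDonald extended Trahtman's proof to the case where the whole of $M(G)$ is a cycle with multiple edges. She also treated the almost bunchy graphs, which have essentially only one right-resolver onto $M(G)$. Morrison \cite{Mo} added further families and computational evidence.

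For states $I,J$ of $M(G)$, let $A_{IJ}$ be the block of the adjacency matrix of $G$ whose rows lie over $I$ and whose columns lie over $J$. A closed walk $\gamma=(I_0,I_1,\ldots,I_\ell=I_0)$ in $M(G)$, with $\ell\ge1$, has the {\em transfer matrix}
\[ A_\gamma := A_{I_0I_1}A_{I_1I_2}\cdots A_{I_{\ell-1}I_\ell}. \]
Call $\gamma$ {\em admissible} if each ordered pair of states joined by two or more edges occurs at most once among its steps. Every simple cycle is admissible. Our main result, Theorem \ref{mainthm}, is that (1) and (2) hold as soon as the Perron root of $A_\gamma$ is a simple eigenvalue for {\em one} admissible $\gamma$. For instance, it suffices that the part of $G$ over some simple cycle of $M(G)$ be strongly connected. This is automatic when $M(G)$ is itself a cycle, so the theorem contains the road colouring theorem and its extensions to cycles mentioned above. We do not prove the conjectures in full: the graphs for which every admissible walk has a multiple Perron root are left open.

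If the Perron root is the only eigenvalue of $A_\gamma$ of maximal modulus, one can synchronize along $\gamma$ alone, and the known results apply. The difficulty is the periodic case. There no colouring of the edges over $\gamma$ is enough, and one has to use edges which may lie anywhere in $G$. We argue by contradiction, using the stable pairs of Culik, Karhum\"aki and Kari \cite{CKK}. An adaptation of Trahtman's tallest tree argument shows that the recurrent part of $G$ over $\gamma$ narrows to a single state. The new step is to consider all $2^k$ ways of exchanging two parallel labels at $k$ states. By a lemma of Friedman \cite{Fr}, each non-synchronizing choice has a nonzero invariant space of functions of mean zero. We sort the choices by the eigenvectors which these spaces contain, and find that there are fewer than $2^k$ of them.

\section{Preliminaries}\label{s:prelims}
This section collects the facts we need about right-resolvers and then proves the counting theorem. The source and target of a right-resolver are always finite and strongly connected, with at least one edge. See \cite{Mac} for background, and \cite{Se} for nonnegative matrices.

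Let $\Phi:G\to H$ be a right-resolver. Write $V(G)$ for the set of states of $G$, and $V_I$ for the {\em fibre} over a state $I$ of $H$. If $x\in V_I$ and $w$ is a path in $H$ starting at $I$, then $xw$ denotes the end of the lift of $w$ starting at $x$. Images and preimages of sets are written $Sw$ and $Sw^{-1}$. A {\em bundle} is the set of all edges of $H$ with a given source and target. A {\em recolouring} of $\Phi$ is a right-resolver $G\to H$ with the same fibres; it is obtained by permuting, at each state of $G$ separately, the labels within each bundle. A {\em fork} is a state of $G$ with two distinct successors in one fibre.

A {\em congruence} is an equivalence relation $\approx$ on $V(G)$ which refines the partition into fibres, and such that $x\approx y$ implies $xe\approx ye$ for every edge $e$ leaving $\Phi(x)$. It gives a factorization of $\Phi$ into right-resolvers $G\to G/{\approx}\to H$. Two states $x,y\in V_I$ form a {\em stable pair} if every path $u$ from $I$ has a continuation $v$ with $xuv=yuv$. The pair is {\em nontrivial} if $x\ne y$. Part (a) below is \cite[Theorem 3.2 and Corollary 3.3]{AMT}. Part (b) is in \cite[\S 3.1]{Mac}, and for road colourings it goes back to \cite{CKK}.

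\begin{thm}\label{thm:known}
(a) Up to isomorphism, $G$ has a unique right-resolving factor $M(G)$ with no smaller right-resolving factor. All right-resolvers $G\to M(G)$ agree on states.

(b) Stability is a congruence $\sim$, and $G\to G/{\sim}$ is synchronizing. A composition of synchronizing right-resolvers is synchronizing.
\end{thm}

\begin{defn}
The {\em degree} $r$ of $\Phi$ is the least cardinality of a set $V_Iu$, over all states $I$ and all paths $u$ from $I$. If $|V_Iu|=r$, then $u$ is a {\em minimal path}, $V_Iu$ is a {\em minimal image}, and the $r$ sets $\{y\}u^{-1}$ with $y\in V_Iu$ are the {\em blocks} of $u$.
\end{defn}

Thus $\Phi$ is synchronizing exactly when $r=1$. A path containing a minimal path is minimal, so minimal paths start at every state of $H$. Paths act injectively on minimal images and carry them to minimal images. In particular, every state of $G$ belongs to a minimal image.

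\begin{example}\label{ex:six}
Let $M$ have two states $I,J$, a loop $a$ at $I$, two edges $b,c$ from $I$ to $J$, and an edge $d$ from $J$ to $I$. Define $G$ by taking two copies of $\Z/6$ as fibres, with
\[ xa=x+1,\qquad xb=x,\qquad xc=-x,\qquad xd=x. \]
Then $M(G)=M$, and the transfer matrix of the loop is a cyclic permutation matrix, so its Perron root is simple. This right-resolver has degree $6$ and no nontrivial stable pair. Now exchange the labels $b$ and $c$ at the states $1$ and $4$. The path $bdaab$ then sends the even states to $2$ and the odd states to $5$. Reduction modulo $2$ is therefore a synchronizing map onto a bunchy graph.
\end{example}

The next two lemmas are due, for road colourings, to Trahtman \cite{Tr} and Friedman \cite{Fr} respectively; for the first see also \cite[\S 3.2]{Mac}. We include the short proofs.

\begin{lemma}\label{lemma:images}
If $p,q\notin U$, and $U\cup\{p\}$ and $U\cup\{q\}$ are minimal images in the same fibre, then $p,q$ is a stable pair.
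\end{lemma}

\begin{proof}
Given $u$, continue it by a minimal path $v$. The set $(U\cup\{p,q\})uv$ has at most $r$ elements. The set $Uuv$ has $r-1$ elements and contains neither $puv$ nor $quv$. Hence $puv=quv$.
\end{proof}

Let $\pi$ be the stationary distribution of the random walk on $G$ which follows a uniformly chosen outgoing edge. It is positive by the Perron--Frobenius theorem, and it does not depend on $\Phi$.

\begin{lemma}\label{lemma:weights}
Every block $S\subset V_I$ satisfies $\pi(S)=\pi(V_I)/r$.
\end{lemma}

\begin{proof}
For any $S\subset V_I$ put $\wt(S):=\pi(S)/\pi(V_I)$. By stationarity $\pi(S)=\sum_e\pi(Se^{-1})/d_e$, where $e$ runs over the edges of $H$ ending at $I$, and $d_e$ is the out-degree of the source of $e$. Comparing with the same identity for $V_I$, we see that $\wt(S)$ is an average of the numbers $\wt(Se^{-1})$ with positive coefficients.

Among the sets which some path collapses to a single state, choose $S_0$ of largest weight. Nonempty preimages of $S_0$ can be collapsed too, so all preimages of $S_0$ have the same weight as $S_0$. Let $S$ be a block of $u$, and choose $w$ with $Suw\subset S_0$. No path merges two states of the minimal image $V_Iuw$, so only one of them lies in $S_0$. Thus $S=S_0(uw)^{-1}$. The $r$ blocks of $u$ therefore have equal weights.
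\end{proof}

\subsection{Exchanging two parallel labels}\label{ss:exchange}
Fix two edges $b\neq c$ in the same bundle of $H$. Let $F$ be the set of states $x$ over their source with $xb\ne xc$, and assume that $F\neq\emptyset$. For $\sigma\in\{\pm1\}^F$, let $\Phi_\sigma$ be the recolouring which exchanges the labels $b$ and $c$ at the states $x$ with $\sigma_x=-1$. The symbols $xb$ and $xc$ will continue to refer to $\Phi$.

A path $w$ in $H$ starting at $I$ acts on functions $f\in\C^{V(G)}$. Namely, $(\hat w_\sigma f)(x)$ is the value of $f$ at the end of the $\Phi_\sigma$-lift of $w$ from $x$ if $x\in V_I$, and it is $0$ otherwise. Concatenation of paths corresponds to the product of operators, and the empty path at $I$ acts by restriction to $V_I$. We have
\[ \hat b_\sigma=T+D_\sigma,\qquad \hat c_\sigma=T-D_\sigma, \]
where $T$ is independent of $\sigma$, the function $D_\sigma f$ vanishes outside $F$, and
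\begin{equation}\label{E:D}
(D_\sigma f)(x)=\tfrac12\,\sigma_x\big(f(xb)-f(xc)\big)\qquad (x\in F).
\end{equation}

\begin{defn}
Let $\cA$ be the unital algebra generated by $T$, the restrictions to fibres, and the operators of the edges other than $b$ and $c$. It is independent of $\sigma$. For a path $w$, let $\bar w\in\cA$ be obtained from $\hat w_\sigma$ by replacing each factor $\hat b_\sigma$ or $\hat c_\sigma$ by $T$.
\end{defn}

The operator $\bar w$ is given by a stochastic matrix between the fibres over the two ends of $w$. The following theorem is the main new ingredient.

\begin{thm}\label{thm:count}
Assume the following.

(a) For every $\sigma$ and every $x\in F$, the only congruence of $\Phi_\sigma$ relating $xb$ to $xc$ is the partition into fibres.

(b) There are $P\in\cA$ and $z\in V(G)$ such that evaluation at $z$ is a linear combination of left eigenvectors of $P$ belonging to algebraically simple eigenvalues.

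Then $\Phi_\sigma$ is synchronizing for some $\sigma$.
\end{thm}

\begin{proof}
Suppose that every $\Phi_\sigma$ has degree $r_\sigma\ge2$. Write $\pi(f):=\sum_x\pi(x)f(x)$, and set
\[ N_\sigma:=\{f:\ \pi(\hat w_\sigma f)=0\text{ for every path }w\},\qquad Z_\sigma:=D_\sigma N_\sigma\subset\C^F, \]
where empty paths are included. The space $N_\sigma$ is invariant under every $\hat w_\sigma$, hence under $\cA$ and $D_\sigma$. In particular $Z_\sigma\subset N_\sigma$. The preimage of a block under a path is a block. So by Lemma \ref{lemma:weights}, for each block $S\subset V_I$ of $\Phi_\sigma$,
\[ f_S:=1_S-\tfrac1{r_\sigma}1_{V_I}\in N_\sigma. \]

\smallskip
{\em Step 1. For each $\sigma$ there is a left eigenvector $\lambda$ of $P$, belonging to a simple eigenvalue, such that $\lambda(Xg)\ne0$ for some $X\in\cA$ and $g\in Z_\sigma$.}

In this step all lifts are taken with respect to $\Phi_\sigma$. Let $u$ be a minimal path starting at $\Phi(z)$, let $J$ be its end, and let $S$ be its block containing $z$. Since $f_S(z)=1-1/r_\sigma\neq0$, assumption (b) provides such an eigenvector $\lambda$ with $\lambda(f_S)\ne0$. Suppose that $\lambda(\cA Z_\sigma)=0$. For any path $w$, telescoping writes $\hat w_\sigma-\bar w$ as a sum of terms $\pm\bar p\,D_\sigma\,\hat q_\sigma$, with $p$ a prefix and $q$ a suffix of $w$. Therefore
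\begin{equation}\label{E:average}
\lambda(\hat w_\sigma f)=\lambda(\bar wf)\qquad\text{for all }f\in N_\sigma.
\end{equation}

We next find a closed path $v$ at $J$ such that the stochastic matrix $\bar v$ on $V_J$ has a positive column. Fix $x\in F$. Enlarge $H$ and $G$ by a new label $b'$ in the bundle of $b$, acting as $c$ at $x$ and as $b$ at all other states. Apply $b$ and $b'$ to a minimal image of the enlarged right-resolver containing $x$. By Lemma \ref{lemma:images}, the pair $xb,xc$ is stable for the enlarged right-resolver. Its stability relation is in particular a congruence of $\Phi_\sigma$. By (a), any two states in a fibre are therefore stable, and so some path collapses a fibre. Replacing $b'$ by $b$ in this path gives a path $v_0$ in $H$ such that $\bar v_0$ has a positive column. Extend $v_0$ at both ends to a closed path $v$ at $J$. Then $\bar v$ has a positive column as well, so it multiplies the oscillation of every real function on $V_J$ by at most some fixed $\theta<1$.

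Fix a minimal path $u'$ from $J$. For $n\ge1$ let $S_n$ be the block of $u'$ containing the single state of $Suv^n$. The paths $u$ and $uv^nu'$ have the same blocks, so $S=S_n(uv^n)^{-1}$. By \eqref{E:average},
\[ \lambda(f_S)=\lambda(\bar u\,\bar v^{\,n}f_{S_n}). \]
The function $\bar v^{\,n}f_{S_n}$ is supported on $V_J$, where its oscillation is at most $\theta^n$. It has $\pi$-mean zero because it lies in $N_\sigma$. So it tends to $0$ as $n\to\infty$, and $\lambda(f_S)=0$, a contradiction.

\smallskip
{\em Step 2. Let $W\subset\C^F$ be a subspace and let $\xi\in\C^{V(G)}$ be nonzero. At most $2^{\dim W}$ vectors $\sigma$ satisfy both $\xi\in N_\sigma$ and $Z_\sigma\subset W$.}

Choose $B\subset F$ with $|B|=\dim W$ such that restriction to $B$ is injective on $W$. It suffices to show that two such vectors $\sigma,\tau$ which agree on $B$ are equal. Put $N:=N_\sigma\cap N_\tau$. For $f\in N$ the functions $D_\sigma f$ and $D_\tau f$ lie in $W$, and they agree on $B$ by \eqref{E:D}. Hence
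\begin{equation}\label{E:equal}
D_\sigma f=D_\tau f\in N.
\end{equation}
So $N$ is invariant under $D_\sigma$ as well as $\cA$, and thus under every $\hat w_\sigma$. It follows that we get a congruence of $\Phi_\sigma$ by relating two states of a fibre when no function in $N$ distinguishes them. If $\sigma_x\ne\tau_x$, then \eqref{E:D} and \eqref{E:equal} show that this congruence relates $xb$ to $xc$. By (a), the function $\xi\in N$ is then constant on each fibre. But it has mean zero on each fibre, so $\xi=0$, a contradiction.

\smallskip
{\em Step 3. For $\Sigma\subset\{\pm1\}^F$ put $W(\Sigma):=\sum_{\sigma\in\Sigma}Z_\sigma$. Then}
\begin{equation}\label{E:count}
|\Sigma|<2^{1+\dim W(\Sigma)}.
\end{equation}

We use induction on $|\Sigma|$, the empty case being clear. Pick $\sigma\in\Sigma$, take $\lambda$ and $X$ from Step 1, and put
\[ \Sigma':=\{\tau\in\Sigma:\ \lambda(N_\tau)=0\}. \]
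The functional $g\mapsto\lambda(Xg)$ vanishes on $W(\Sigma')$ but not on $Z_\sigma$. Hence $\sigma\notin\Sigma'$ and $\dim W(\Sigma')<\dim W(\Sigma)$. By induction, $|\Sigma'|<2^{\dim W(\Sigma)}$.

Let $\xi$ be the right eigenvector of $P$ with the same eigenvalue as $\lambda$, normalized by $\lambda(\xi)=1$. As this eigenvalue is simple, the projection $f\mapsto\lambda(f)\xi$ is a polynomial in $P$, and so it preserves every $N_\tau$. Thus $\xi\in N_\tau$ for all $\tau\in\Sigma\setminus\Sigma'$. By Step 2 we have $|\Sigma\setminus\Sigma'|\le2^{\dim W(\Sigma)}$, and \eqref{E:count} follows.

\smallskip
Finally take $\Sigma=\{\pm1\}^F$. Every $g\in W(\Sigma)$ satisfies $\pi(g)=0$, and $\pi$ is positive on $F$, so $\dim W(\Sigma)\le|F|-1$. Now \eqref{E:count} gives $2^{|F|}<2^{|F|}$, which is absurd.
\end{proof}

\section{The $O(G)$ conjecture for graphs with a simple Perron root}
Our goal is the following theorem.

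\begin{thm}\label{mainthm}
Let $G$ be a finite strongly connected graph. Suppose that $M(G)$ has an admissible closed walk $\gamma$ such that the spectral radius of $A_\gamma$ is a simple eigenvalue. Then $G$ satisfies statements (1) and (2) of \S\ref{s:intro}, and $O(G)$ is bunchy.
\end{thm}

The matrix $A_\gamma$ has constant row sums, so it is a multiple of a stochastic matrix. The multiplicity of its spectral radius is therefore its number of {\em closed classes}, that is, of strongly connected components from which no edge leaves.

We first need some facts about a strongly connected graph $D$ of constant out-degree $2$. A {\em colouring} of $D$ labels the two edges leaving each vertex by $\alpha$ and $\beta$, and so defines two self-maps of the vertex set. To {\em flip} a vertex is to exchange its two labels. Here a fork is a vertex with two distinct successors. A vertex is {\em cyclic} if it lies on a cycle of $\alpha$. The {\em height} of $x$ is the least $n\ge0$ such that $x\alpha^n$ is cyclic, and this vertex $x\alpha^n$ is the {\em root} of $x$. The height $h$ of the colouring is the largest height of a vertex. The colouring is {\em peaked} if $h\ge1$ and all vertices of height $h$ have the same root. The next lemma is a form of Trahtman's argument \cite{Tr}.

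\begin{lemma}\label{lemma:trees}
Suppose that $D$ has no peaked colouring.

(a) All colourings of $D$ have the same height.

(b) Either $D$ has no fork, or it has two distinct vertices whose four outgoing edges all end at one vertex.
\end{lemma}

\begin{proof}
(a) Flip a vertex $x$ in a colouring of height $h$, changing $\alpha$ to $\alpha'$. We show that all vertices $y$ of $\alpha'$-height greater than $h$ have the same $\alpha'$-root. As there is no peaked colouring, it follows that no flip increases the height, which proves (a).

Suppose first that $x$ is not $\alpha'$-cyclic. The $\alpha'$-orbit of $y$ passes through $x$, since otherwise it would equal the $\alpha$-orbit. So $y$ has the same root as $x$. Suppose next that $x$ is $\alpha'$-cyclic. The two orbits of $y$ then agree until the $\alpha'$-root $\rho$ is reached. This takes more than $h$ steps, so the vertex just before $\rho$ is $\alpha$-cyclic but not $\alpha'$-cyclic. Its $\alpha$-cycle must contain $x$. List this cycle as $x\alpha,x\alpha^2,\ldots,x$. Every vertex after an $\alpha'$-cyclic one in the list is $\alpha'$-cyclic. Hence $\rho$ is the first $\alpha'$-cyclic vertex of the list, whatever $y$ is.

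(b) Let $h$ be the common height. If $h=0$, then $\alpha$ is a permutation in every colouring. Changing one value of a permutation never gives a permutation, so there is no fork. Assume $h\ge1$, and take a colouring with as many cyclic vertices as possible. Let $p$ be a vertex of height $h$ with root $\rho$. Let $Y$ be the cycle through $\rho$, let $y$ be the predecessor of $\rho$ on $Y$, and put $q:=p\alpha^{h-1}$. Then $y\neq q$ and $y\alpha=q\alpha=\rho$. We show that neither $y$ nor $q$ is a fork.

If $y$ is a fork, flip it. The vertex $\rho$ stays cyclic, or else $p$ would have height greater than $h$. The new cycle through $\rho$ contains all of $Y$ and is longer, while the other cycles are unchanged. This contradicts maximality.

Now let $x$ be a vertex with an edge to $p$. We have $x\alpha\ne p$, because $p$ has maximal height. Flip $x$. If $x$ is not cyclic afterwards, then no cycle has been created and $x$ has height greater than $h$, which is impossible. So $x$ lies on the old orbit of $p$. If $x\notin Y$, the flip adds a cycle and destroys none, contrary to maximality. Hence $x\in Y$. Let $s$ be the number of vertices met strictly between $x$ and the next visit to $\rho$ along $Y$. The flip replaces these by the $h$ vertices $p,p\alpha,\ldots,q$, so $s\ge h$ by maximality. The first discarded vertex now has height $s$ and root $\rho$, so $s=h$. The new colouring thus also has the maximal number of cyclic vertices, and in it $q$ is the cyclic predecessor of the root of a vertex of height $h$. By the previous paragraph, $q$ is not a fork.
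\end{proof}

Admissible walks and transfer matrices make sense for any right-resolver $\Phi:G\to M$, whether or not $M$ is minimal. Until the end of the proof of Proposition \ref{prop:stable}, we assume that $\Phi$ has a fork, and that $\gamma=(I_0,\ldots,I_\ell)$ is an admissible closed walk in $M$ such that $A_\gamma$ has exactly one closed class.

Form the layered graph on $\bigsqcup_{t\in\Z/\ell}V_{I_t}\times\{t\}$ whose edges from layer $t$ to layer $t+1$ are those of $G$. Some vertex of it can be reached from all others. We can therefore select one outgoing edge at each vertex so that the selected edges contain exactly one cycle. As $\gamma$ is admissible, we may recolour $\Phi$ so that the selected edges leaving layer $t$ all have the same label $e_t$. Then $w:=e_0\cdots e_{\ell-1}$ acts on $V_{I_0}$ with exactly one cycle.

Choose a bundle over which some state has two distinct successors. If $\gamma$ uses this bundle, rotate $\gamma$ to begin with it, and put $b:=e_0$. Otherwise let $b$ be any edge of the bundle. Choose $c$ in the bundle so that the set $F$ of \S\ref{ss:exchange} is nonempty. Let $w'$ be the path $w$ with $b$ replaced by $c$; thus $w'=w$ if $\gamma$ avoids the bundle.

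Under $\Phi_\sigma$, the paths $w$ and $w'$ induce two maps $\alpha$ and $\beta$ of $V_{I_0}$. The graph on $V_{I_0}$ with edges $x\to x\alpha$ and $x\to x\beta$ does not depend on $\sigma$, and every colouring of it is induced by some $\sigma$. It has a unique closed class $C$. Let $m$ be the period of $C$. Then $C$ splits into $m$ {\em layers} (its periodic classes), and every edge leads from one layer to the next.

\begin{lemma}\label{lemma:layer}
If no $\Phi_\sigma$ has a nontrivial stable pair, then some layer of $C$ is a single state.
\end{lemma}

\begin{proof}
Given a colouring of $C$ and $j\ge0$, write $x\equiv_jy$ if $x$ and $y$ have the same image under every word of length $j$ in $\alpha,\beta$. This relation is preserved by $\alpha$ and $\beta$, and it refines the partition into layers. We call the graph $D=C/{\equiv_j}$ a {\em $j$-quotient}. It has out-degree $2$ and inherits $m$ layers.

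Every colouring of $D$ lifts to $C$, by flipping whole classes. Two states of one class remain in a common class along any word, so they are affected by the same flips, and they still merge within $j$ steps. The relation $\equiv_j$ of the lifted colouring therefore contains the original one. Call $D$ {\em saturated} if the two relations are equal for every colouring of $D$. By finiteness, every $j$-quotient maps onto a saturated $j$-quotient.

We claim that a saturated $j$-quotient $D$ has no peaked colouring. Suppose that it has one, of height $h$. Lift it to $C$, and choose $\sigma$ inducing the lift. Take a minimal image of $\Phi_\sigma$ in $V_{I_0}$. Words in $\alpha,\beta$ move its states into $C$ one after another, and then move one of them to any prescribed state of $C$. So there is a minimal image $U\subset C$ containing a state $x$ whose class has height $h$. No other state of $U$ has this property: its class would have the same root, and $\alpha^{h+j}$ would merge it with $x$. Let $L\geq 1$ be a common multiple of the lengths of the $\alpha$-cycles of $D$. For $y\in U$ we then have
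\[ y\alpha^{h-1}\equiv_j y\alpha^{h-1+L}\quad\Longleftrightarrow\quad y\ne x. \]
Choose a word $u$ of length $j$ with $x\alpha^{h-1}u\ne x\alpha^{h-1+L}u$. The minimal images $U\alpha^{h-1}u$ and $U\alpha^{h-1+L}u$ differ in exactly one state, and Lemma \ref{lemma:images} gives a nontrivial stable pair. This proves the claim. So Lemma \ref{lemma:trees} applies to every saturated quotient.

Take a $j$-quotient $D$ with the fewest vertices, over all $j$ and all colourings. It is saturated. The second alternative of Lemma \ref{lemma:trees}(b) would give a smaller $(j+1)$-quotient. Hence $D$ has no fork, and it is a cycle with doubled edges. Its length is a multiple of $m$ and divides the length of every cycle of $C$, so it equals $m$. All layers of $D$ are thus single vertices.

Now let $j$ be least such that some $j$-quotient has a layer with one vertex. We must show that $j=0$. Otherwise consider the $(j-1)$-quotient $D$ of the same colouring. It has a layer $Q$ whose vertices all have the same $\alpha$-successor and the same $\beta$-successor. These successors make up the next layer $Q'$. By the choice of $j$, the layer $Q'$ has exactly two vertices, and each vertex of $Q$ has an edge to both. No layer of a $(j-1)$-quotient is a single vertex, so these properties survive when we replace $D$ by a saturated $(j-1)$-quotient onto which it maps.

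Every vertex of $D$ lies on a path of length $m-1$ from $Q'$ to $Q$, and every layer has at least two vertices. So no single vertex meets all these paths, and by Menger's theorem two of them are disjoint. Close each of the two into a cycle by an edge from $Q$ to $Q'$, and take a colouring in which both cycles are labelled $\alpha$. Both vertices of $Q'$ are cyclic, so the height is at most $m-1$. After flipping the last vertex of one of the paths, the first vertex of that path has height $m$. This contradicts Lemma \ref{lemma:trees}(a).
\end{proof}

\begin{prop}\label{prop:stable}
Some recolouring of $\Phi$ has a nontrivial stable pair.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lemma:layer}, $C$ has a layer $\{z\}$. Consider the operator
\[ P:=\tfrac12(\hat w_\sigma+\hat w'_\sigma), \]
which does not depend on $\sigma$. It is a stochastic matrix on $V_{I_0}$, extended by zero, whose only closed class is $C$. By the Perron--Frobenius theorem its eigenvalues of modulus one are the $m$-th roots of unity, and each is simple. Let $\delta_z$ be evaluation at $z$. Every path of length $m$ from $z$ in $C$ returns to $z$, so $\delta_zP^m=\delta_z$. Hence $\delta_z$ is a sum of left eigenvectors belonging to simple eigenvalues.

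To obtain assumption (a) of Theorem \ref{thm:count} we change the target. Choose $\sigma$ and $x\in F$ so that the congruence $\approx$ of $\Phi_\sigma$ generated by the pair $xb,xc$ relates as few pairs of states as possible. Replacing $\Phi$ by $\Phi_\sigma$, we may assume that $\sigma$ is identically $1$. Let
\[ \Psi:G\to H:=G/{\approx} \]
be the quotient map. The two edges of $H$ which leave the class $[x]$ and lie over $b$ and $c$ are parallel, because $xb\approx xc$. Apply \S\ref{ss:exchange} to $\Psi$ and these two edges. The set of states at which they can be exchanged is $F':=F\cap[x]$.

For $\tau\in\{\pm1\}^{F'}$, the composition of $\Psi_\tau$ with $H\to M$ is $\Phi_\tau$, where $\tau$ is extended by $1$ to $F$. A congruence of $\Psi_\tau$ is thus a congruence of $\Phi_\tau$ contained in $\approx$. By the choice of $\approx$, assumption (a) holds for $\Psi$.

The operator of an edge of $M$ is the sum of the operators of the edges of $H$ above it. So the algebra $\cA$ of $\Psi$ contains $\hat b_\sigma+\hat c_\sigma$, as well as the operators of all other edges of $M$. Since $\gamma$ uses the bundle of $b$ at most once, $P$ is a scalar multiple of a product of these. Hence assumption (b) holds too.

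By Theorem \ref{thm:count}, some $\Psi_\tau$ is synchronizing. Then any two states in a fibre of $\Psi_\tau$ form a stable pair for $\Phi_\tau$. This applies to the distinct states $xb$ and $xc$, a contradiction.
\end{proof}

It remains to pass from stable pairs to factors. That bunchiness of the minimal factors implies their uniqueness is due to MacDonald \cite[\S 6]{Mac}; we give a direct argument.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $M:=M(G)$. Call a synchronizing factor $H$ of $G$ {\em minimal} if it has no smaller synchronizing factor. By Theorem \ref{thm:known}(b) minimal factors exist, and a right-resolver defined on one of them has no nontrivial stable pair.

Let $H$ be minimal. By Theorem \ref{thm:known}(a) we have $M(H)=M$, and the state map $G\to M$ factors through $H$. The functions pulled back from $H$ form an invariant subspace for $A_\gamma$, on which it acts as the transfer matrix of $H$. Both matrices have the same row sums, so the Perron root of the transfer matrix of $H$ is simple. By Proposition \ref{prop:stable}, $H\to M$ has no fork. Thus every minimal factor is bunchy, which proves (2).

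Let $\Psi_i:G\to H_i$, for $i=1,2$, be synchronizing maps onto minimal factors. Choose right-resolvers $\Delta_i:H_i\to M$. Let paths of $M$ act on $G$ through $\Delta_1\Psi_1$, and on $H_2$ through $\Delta_2$. The maps $\Delta_1\Psi_1$ and $\Delta_2\Psi_2$ agree on states. As $H_2$ is bunchy, the action of a path on $H_2$ depends only on its sequence of states. Hence $\Psi_2(xu)=\Psi_2(x)u$ whenever $xu$ is defined.

If $\Psi_1(x)=\Psi_1(y)$, then $x,y$ is a stable pair for $\Delta_1\Psi_1$. By the last identity $\Psi_2(x),\Psi_2(y)$ is a stable pair for $\Delta_2$, and so $\Psi_2(x)=\Psi_2(y)$. By symmetry, $\Psi_1$ and $\Psi_2$ have the same fibres. The fibres of a right-resolver determine its image up to isomorphism, so $H_1\cong H_2$. This proves (1).
\end{proof}

\begin{remark}
Simplicity of the eigenvalues is essential to Step 3 in the proof of Theorem \ref{thm:count}, where it makes many different spaces $N_\tau$ contain the same function $\xi$. If $A_\gamma$ has several closed classes, the spectral projections may have higher rank, and the spaces $N_\tau$ may meet an eigenspace in different lines. We do not know how to carry out the count in that case.
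\end{remark}

\end{document}
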